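\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\title{On contractions of balls in hyperbolic spaces
\footnote{Mathematics Subject Classification: 52A55, 52A38, 52A40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Suppose that finitely many balls of arbitrary radii in hyperbolic $d$-space are rearranged so that no distance between their centers increases. The Kneser--Poulsen (resp., Gromov--Klee--Wagon) conjecture predicts that the volume of their union cannot grow (resp., that of their intersection cannot drop). We prove both inequalities, for every contraction in every dimension, up to a factor that is polynomial in $d$ and independent of the number, the radii and the positions of the balls. It follows that both hold with no extra factor once the radii on the larger side are increased by $O(\frac{\log d}{d})$.
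\end{abstract}

\section{Introduction}

Poulsen \cite{Po} and Kneser \cite{Kn} conjectured that the union of finitely many congruent Euclidean balls cannot gain volume when their centers are contracted. The companion conjecture, that the intersection cannot lose volume, goes back to Gromov, Klee and Wagon \cite{Gr}, \cite{KlWa}. Today both are posed for arbitrary radii and in all spaces of constant curvature (see the survey \cite{BLN}).

In Euclidean $d$-space $\Ee^d$ the conjectures were proved by Bezdek and Connelly \cite{BeCo} for $d=2$ and for $N\leq d+3$ balls. The latter bound was recently raised to $d+4$ by Wu and Peng \cite{WP} and to $d+5$ by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}. These proofs realize the contraction by a continuous one in a Euclidean space of higher dimension, where a formula of Csik\'os \cite{Cs98} applies.

No such motion is available in hyperbolic $d$-space $\Hd$, and much less is known there. Csik\'os \cite{Cs01} settled piecewise smooth continuous contractions. In the hyperbolic plane, Csik\'os and Horv\'ath \cite{CsHo} proved the inequality for intersections, and Gorbovickis \cite{Go} proved the one for unions under a simple connectivity assumption. Bezdek treated uniform contractions of sufficiently many congruent balls, for intersections in $\Hd$ in \cite{Be18} and for unions and intersections in Minkowski spaces in \cite{Be20}. (A contraction is uniform if a single number separates the old distances from the new ones.) For arbitrary contractions in $\Hd$, $d\geq3$, we know of no earlier comparison of the volumes with a factor depending on $d$ alone. In this paper we obtain one with a polynomial factor.

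We write $\dist(\cdot,\cdot)$ and $V_d(\cdot)$ for distance and volume in $\Hd$, whose curvature is $-1$, and $B[\x,r]$ for the closed ball of radius $r$ about $\x\in\Hd$.

\begin{definition}
For a labeled set $P=\{\p_1,\dots,\p_N\}\subset\Hd$ and positive radii $\rr=(r_1,\dots,r_N)$ let
$$P_{\rr}:=\bigcup_{i=1}^N B[\p_i,r_i]\qquad\text{and}\qquad P^{\rr}:=\bigcap_{i=1}^N B[\p_i,r_i].$$
A labeled set $Q=\{\q_1,\dots,\q_N\}\subset\Hd$ is a {\rm contraction} of $P$ if $\dist(\q_i,\q_j)\leq\dist(\p_i,\p_j)$ for all $i,j$. Contractions in $\Ee^n$ are defined in the same way.
\end{definition}

\begin{theorem}\label{union}
There is a universal constant $c>0$ with the following property. If $d\geq2$ and $Q$ is a contraction of $P$ in $\Hd$, then for all radii $\rr$
\begin{equation}\label{main-1}
V_d(Q_{\rr})\leq c\,d^{9}\,V_d(P_{\rr}).
\end{equation}
\end{theorem}

Valentine's hyperbolic version \cite{Va} of Kirszbraun's theorem says that $P^{\rr}\neq\emptyset$ implies $Q^{\rr}\neq\emptyset$ for every contraction $Q$ of $P$ (zero radii being allowed). Our second theorem is a volumetric form of it.

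\begin{theorem}\label{intersection}
If $d\geq2$ and $Q$ is a contraction of $P$ in $\Hd$, then for all radii $\rr$
\begin{equation}\label{main-2}
V_d(P^{\rr})\leq 250\,d^{5/2}\,V_d(Q^{\rr}).
\end{equation}
\end{theorem}

In hyperbolic space a polynomial factor can be traded for a change of the radii that tends to zero with the dimension. Put $\rr+\varepsilon:=(r_1+\varepsilon,\dots,r_N+\varepsilon)$.

\begin{corollary}\label{radii}
There is a universal constant $c'>0$ such that, with $\varepsilon_d:=c'\frac{\log d}{d}$,
$$V_d(Q_{\rr})\leq V_d(P_{\rr+\varepsilon_d})\qquad\text{and}\qquad V_d(P^{\rr})\leq V_d(Q^{\rr+\varepsilon_d})$$
hold for all $d\geq2$, all radii $\rr$ and every contraction $Q$ of $P$ in $\Hd$.
\end{corollary}

\begin{remark}
The conjectures themselves assert (\ref{main-1}) and (\ref{main-2}) with the factor $1$, and we do not prove this. We have not tried to optimize the exponents.
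\end{remark}

\begin{remark}
Neither theorem extends to the Minkowski spaces of \cite{Be20}, even for uniform contractions. Take the cube $[-1,1]^{2k}$ as unit ball, and let $P=\{(0,0),(1,0)\}^k$ and $Q=\{(0,0),(1,1)\}^k$. In both sets all distances equal $1$. The unions of the unit balls about $P$ and $Q$ have volumes $6^k$ and $7^k$, and their intersections have volumes $2^k$ and $1$.
\end{remark}

The proof of Theorem~\ref{intersection} rests on an exchange of coordinates. If the time coordinates of $\p_i$ and $\q_i$ are swapped in the hyperboloid model, then the contraction becomes the hypothesis of Slepian's Gaussian inequality \cite{Sl} in $\Ee^{d+1}$. An intermediate value argument and the Brunn--Minkowski inequality then remove the foreign coordinate. For Theorem~\ref{union} we split the balls into classes whose centers lie close to a horosphere both before and after the contraction. We compare each class by means of a Gaussian inequality and show that the classes overlap little. Gaussian weights were used earlier, in Euclidean space, by Aishwarya and Li \cite{AiLi} for entropic forms of the conjectures and by Mourtada \cite{Mo} for the Wills functional.

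The remaining sections contain the proofs. There $a\lesssim b$ means that $a\leq Cb$ with a universal constant $C$.

\section{Proof of Theorem~\ref{union}}

\subsection{Three Euclidean lemmas}

Let $\vol_n$ be Lebesgue measure and $\B^n[z,\rho]$ the closed ball in $\Ee^n$. For a finite $X\subset\Ee^n$ let $X_\rho:=\bigcup_{x\in X}\B^n[x,\rho]$. Each Voronoi cell of $X$ is star-shaped about its center, so
\begin{equation}\label{Kneser}
\vol_n(X_{\lambda\rho})\leq\lambda^n\vol_n(X_\rho)\qquad\text{for }\lambda\geq1.
\end{equation}

\begin{lemma}\label{peak}
Let $C\subseteq\Ee^n$ be closed and convex with nonempty interior, let $z\in\Ee^n$, and put $g(u):=\vol_n(C\cap\B^n[z,\sqrt u])$. Then $g^{1/n}$ is concave on the open half-line $\{g>0\}$, and for every $\beta>0$
$$\int_C e^{-\beta|x-z|^2}dx\leq e\sqrt n\,\max_{u>0}g(u)e^{-\beta u}.$$
\end{lemma}

\begin{proof}
The set $\{(x,u)\ |\ x\in C,\ |x-z|^2\leq u\}$ is convex, so the concavity follows from the Brunn--Minkowski inequality. Let the maximum be attained at $u_0$. The function $g(u_0)^{1/n}e^{\beta(u-u_0)/n}$ touches $g^{1/n}$ from above at $u_0$. By concavity, $g(u)\leq g(u_0)\big(1+\beta(u-u_0)/n\big)_+^n$. The integral equals $\beta\int_0^\infty g(u)e^{-\beta u}du$, and
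$$\int_{-n}^\infty(1+v/n)^ne^{-v}dv=e^nn!/n^n\leq e\sqrt n.\qedhere$$
\end{proof}

The next lemma is a direct consequence of known results (compare \cite{AiLi}, \cite{Mo}).

\begin{lemma}\label{Gauss}
If $Y=\{y_1,\dots,y_N\}$ is a contraction of $X=\{x_1,\dots,x_N\}$ in $\Ee^n$, $\beta>0$ and $w_1,\dots,w_N\geq0$, then
$$\int_{\Ee^n}\max_iw_ie^{-\beta|y-y_i|^2}dy\leq\int_{\Ee^n}\max_iw_ie^{-\beta|x-x_i|^2}dx.$$
\end{lemma}

\begin{proof}
Regard $X$ and $Y$ as subsets of $\Ee^{2n}$. Integrating over $\Ee^{2n}$ multiplies both sides by $(\pi/\beta)^{n/2}$. In $\Ee^{2n}$ there is a smooth motion from $X$ to $Y$ along which no distance increases (\cite{BeCo}, Lemma 1). Along such a motion the volume of a union of balls of any fixed radii does not increase \cite{Cs98}. Apply this to the superlevel sets of the two integrands.
\end{proof}

\begin{lemma}\label{Euclid}
If $Y$ is a contraction of $X$ in $\Ee^n$, $n\geq1$, and $\rho>0$, then $\vol_n(Y_\rho)\lesssim n^3\vol_n(X_\rho)$.
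\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and that the $y_i$, hence also the $x_i$, are distinct. Put $W:=\vol_n(X_1)$. Let $\mu_i>0$ be the volume of the part of $Y_1$ in the Voronoi cell of $y_i$, and let $\nu_i:=\mu_i/(e\sqrt n)$. We must show that $\sum\nu_i\lesssim n^{5/2}W$.

For $\omega\in\Rr^N$ consider the convex power cells
$$C_i(\omega):=\{x\ |\ |x-x_i|^2-\omega_i\leq|x-x_j|^2-\omega_j\text{ for all }j\}$$
and put $g_i(\omega,u):=\vol_n(C_i(\omega)\cap\B^n[x_i,\sqrt u])$. The conditions defining this intersection are jointly convex in $(x,\omega,u)$, so $g_i$ is log-concave. The cells do not overlap, so (\ref{Kneser}) gives
\begin{equation}\label{cells}
\sum_ig_i(\omega,u)\leq u^{n/2}W\qquad\text{for }u\geq1.
\end{equation}

Fix $k\in\{1,\dots,n\}$, and let $f_i(x):=e^{k(1-|x-x_i|^2)}$ and $\Psi(w):=\int\max_iw_if_i$. By Lemma~\ref{Gauss}, $\Psi(w)\geq\sum\mu_iw_i$ for $w\geq0$. Let $w$ minimize $\Psi$ on the simplex $\{w\geq0\ |\ \sum\mu_iw_i=1\}$. By homogeneity, adding $\epsilon>0$ to $w_i$ increases $\Psi$ by at least $\epsilon\mu_i\Psi(w)\geq\epsilon\mu_i$. Letting $\epsilon\to0$, we see that the integral of $f_i$ over the set where $w_if_i$ is maximal is at least $\mu_i$. In particular all $w_i$ are positive, and this set is $C_i(\omega^k)$ with $\omega^k_j:=k^{-1}\log w_j$. Lemma~\ref{peak} now yields numbers $u_i^k>0$ such that
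\begin{equation}\label{peaks}
\nu_i\leq g_i(\omega^k,u_i^k)\,e^{k(1-u_i^k)}\leq\int_{u_i^k}^\infty g_i(\omega^k,u)\,ke^{k(1-u)}du.
\end{equation}
Put $U_k:=(6n/k)^{3/2}>14$. Since $\log u\leq3u^{1/3}$, we have $u^{n/2}\leq e^{ku/4}$ for $u\geq U_k$. Using (\ref{cells}) and (\ref{peaks}), we bound the sum of the $\nu_i$ over four sets of labels.

(a) The labels with $u_i^1\leq1$ satisfy $\nu_i\leq e\,g_i(\omega^1,1)$ and contribute at most $eW$.

(b) The labels with $u_i^n\geq1$ contribute at most $W\int_1^\infty u^{n/2}ne^{n(1-u)}du\leq2W$.

(c) The labels with $u_i^k\geq U_k$ for some $k$ contribute at most $W\sum_k\int_{14}^\infty ke^{k(1-3u/4)}du\leq W$.

(d) For any other label there is $k<n$ with $u_i^{k+1}\leq1<u_i^k<U_k$. For $0\leq\alpha\leq1$ put $\omega(\alpha):=(1-\alpha)\omega^k+\alpha\omega^{k+1}$ and $u(\alpha):=(1-\alpha)u_i^k+\alpha u_i^{k+1}$. Log-concavity gives
$$g_i(\omega(\alpha),u(\alpha))\geq\nu_i\exp\big(k(u(\alpha)-1)+\alpha(u_i^{k+1}-1)\big).$$
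This is at least $e^{-2}\nu_i$ whenever $|u(\alpha)-1|\leq1/n$, which holds on an interval of length at least $1/(nU_k)$. Therefore
$$\nu_i\leq e^2nU_k\int_0^1g_i(\omega(\alpha),1+1/n)\,d\alpha.$$
For given $k$ the path $\omega(\alpha)$ does not depend on $i$. So by (\ref{cells}) these labels contribute at most $e^{5/2}nW\sum_kU_k\lesssim n^{5/2}W$.
\end{proof}

\subsection{Normalizing the balls}

We return to $\Hd$ and write $t_i:=\tanh r_i$.

\begin{lemma}\label{enlarge}
If $\lambda\geq1$ and $\sinh r_i'\leq\lambda\sinh r_i$ for all $i$, then $V_d(P_{\rr'})\leq\lambda^dV_d(P_{\rr})$ for every $P$. In particular, replacing each $r_i$ by $r_i+t_i/d$ multiplies the volume of the union by at most $e$.
\end{lemma}

\begin{proof}
We may assume that the centers are distinct. Put $\phi_i:=\log\cosh\dist(\cdot,\p_i)-\log\cosh r_i$. Then $\Delta\phi_i=d-\tanh^2\dist(\cdot,\p_i)\leq d$. The sets $\{\phi_i=\min_j\phi_j\leq0\}$ tile $P_{\rr}$, and each is the intersection of a ball with half-spaces. Apply the divergence theorem to $\nabla\phi_i$ on the $i$-th set, and sum over $i$. The two fluxes through a common wall add up to the integral of $|\nabla(\phi_i-\phi_j)|\geq0$. Hence $\sum t_iA_i\leq d\,V_d(P_{\rr})$, where $A_i$ is the area of the part of the $i$-th sphere not interior to another ball.

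If the radii vary by $\sinh r_i(u)=e^u\sinh r_i$, then $\frac{d}{du}r_i=t_i$, and $\sum t_iA_i$ is the rate of change of the volume. Integration gives the first claim. The second follows from $\log\sinh(r_i+t_i/d)\leq\log\sinh r_i+1/d$, which holds because $\log\sinh$ is concave.
\end{proof}

We make two reductions. Neither increases $V_d(P_{\rr})$, and by Lemma~\ref{enlarge} each decreases $V_d(Q_{\rr})$ by a factor of at most $e$. First, round the radii down so that
\begin{equation}\label{grid}
d\log\sinh r_i\in\mathbb{Z}\qquad\text{for all }i.
\end{equation}
Second, go through the labels in order of nonincreasing radius, and discard $i$ if $\dist(\p_i,\p_j)+r_i\leq r_j+t_j/d$ for some $j$ already retained. In that case $B[\q_i,r_i]\subseteq B[\q_j,r_j+t_j/d]$. Thus we may assume that
\begin{equation}\label{separated}
\dist(\p_i,\p_j)>r_j-r_i+t_j/d\qquad\text{whenever }i\neq j\text{ and }r_i\leq r_j.
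\end{equation}

\subsection{Splitting the balls into classes}

Put $n:=d-1$, $\gamma:=1/(100d^2)$ and $\Lambda:=10^4d^5$. We use the half-space model, with points $\x=(\xi,h)\in\Ee^n\times(0,\infty)$, height $h=h(\x)$ and volume element $h^{-d}d\xi\,dh$. With $|\cdot|$ the Euclidean norm,
\begin{equation}\label{half}
2\cosh\dist(\x,\x')=\frac{|\xi-\xi'|^2+h^2+h'^2}{hh'}=2+\frac{|\x-\x'|^2}{hh'}.
\end{equation}
In particular $|\log(h/h')|\leq\dist(\x,\x')\leq|\x-\x'|/\sqrt{hh'}$, and dilations are isometries.

For a radius $r$ with $t=\tanh r$, call the sets $\{e^{m\gamma t}\leq h<e^{(m+1)\gamma t}\}$, $m\in\mathbb Z$, the {\it $r$-layers}. Let $\bar\p_i=(\xi_i,h_i)$ be the vertical projection of $\p_i$ onto the bottom of its $r_i$-layer. Put
$$R_i:=r_i+\gamma t_i\qquad\text{and}\qquad L_i:=B[\bar\p_i,R_i]\cap\{h\leq4e^{-R_i}h_i\}\subseteq B[\p_i,r_i+2\gamma t_i].$$
By (\ref{half}), the ball $B[\bar\p_i,R_i]$ is given by $|\xi-\xi_i|^2\leq(h-e^{-R_i}h_i)(e^{R_i}h_i-h)$. Hence every $(\xi,h)\in L_i$ satisfies
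\begin{equation}\label{low}
\frac{|\xi-\xi_i|}{h_i}\leq\min\{\sqrt3,\sinh R_i\}\leq3t_i,\qquad
0\leq\log\frac h{h_i}+R_i\leq\min\{\log4,2R_i\}\leq3t_i.
\end{equation}

For each radius $r$ and each $m$, tile $\Ee^n$ by a grid of cubes of side $d\,t\,e^{m\gamma t}$. A {\it group} is a maximal set $G$ of labels with the same radius $r$, with $\p_i$ in the same $r$-layer, and with $\xi_i$ in the same cube of the corresponding grid. Call a label $j$ {\it large for $G$} if $e^{r_j}\geq\Lambda e^r$. Let $H_G$ be the least height of a point of
$$\Big(\bigcup_{i\in G}L_i\Big)\cap\Big(\bigcup_{j\text{ large for }G}L_j\Big),$$
with $H_G:=\infty$ if this set is empty. If $H_G<\infty$, let $j(G)$ be a large label for which the least height is attained.

Each group gets its own half-space model for the points $\q_i$. If $H_G=\infty$, the model is arbitrary. Otherwise fix $l_0\in G$ and choose the model so that $\q_{j(G)}$ equals $\q_{l_0}$ or lies vertically above it. Split $G$ into {\it classes} according to the $r$-layer of this model that contains $\q_i$. For a class $S\subseteq G$ put
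$$E_S:=\Big(\bigcup_{i\in S}L_i\Big)\cap\{h<H_G\},\qquad
F_S:=\Big(\bigcup_{i\in S}B[\q_i,r]\Big)\setminus B[\q_{j(G)},r_{j(G)}],$$
where nothing is removed if $H_G=\infty$. The sets $F_S$ cover $Q_{\rr}$: for a point of $Q_{\rr}$, take the class of a largest ball containing it. Therefore Theorem~\ref{union} follows from the next two lemmas.

\begin{lemma}\label{overlap}
The grids can be chosen so that $\sum_SV_d(E_S)\lesssim d^5\log d\cdot V_d(P_{\rr})$.
\end{lemma}

\begin{proof}
Translate each grid uniformly at random. Lemma~\ref{enlarge} gives $V_d(\bigcup L_i)\leq eV_d(P_{\rr})$. So it suffices to show that a fixed $\x\in\bigcup L_i$ lies in $\lesssim d^5\log d$ of the sets $E_S$ on average.

Let $j$ have the largest radius among the labels with $\x\in L_j$; this choice does not depend on the grids. Suppose that $\x\in E_S$ with $S\subseteq G$, and that $\x\in L_i$ with $i\in S$. Then $j$ is not large for $G$, since otherwise $h(\x)\geq H_G$. Thus $\cosh r_j\leq\Lambda\cosh r_i$. If $i\neq j$, then (\ref{separated}) and $\dist(\p_i,\p_j)\leq r_i+r_j+4\gamma t_j$ give $t_j\leq4d\min\{r_i,1\}\leq6d\,t_i$. In all cases
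$$\sinh r_i\leq\sinh r_j\leq6d\Lambda\sinh r_i,$$
and by (\ref{grid}) there are $\lesssim d\log d$ possible values of $r=r_i$.

For each of these, (\ref{low}) leaves at most $1+3/\gamma$ layers. For each layer, (\ref{low}) confines $\xi_i$ to a fixed cube of side $6te^{m\gamma t}$, which meets $(1+6/d)^n\leq e^6$ cubes of the grid on average. Finally, let $i,l$ belong to the same group, with $\x\in L_i\cap L_l$. Then $\dist(\q_i,\q_l)\leq\dist(\p_i,\p_l)\leq7t$ by (\ref{low}), so at most $2+7/\gamma$ classes of that group occur. The product of these four bounds is $\lesssim d^5\log d$.
\end{proof}

\begin{lemma}\label{class}
For any choice of the grids and any class $S$ we have $V_d(F_S)\lesssim d^3V_d(E_S)$.
\end{lemma}

\begin{proof}
Let $S\subseteq G$ have radius $r$, and put $t:=\tanh r$, $R:=r+\gamma t$ and $h_0:=e^{-R}$. Dilate the two models so that the points $\p_i$ and $\q_i$, $i\in S$, all lie in $\{1\leq h<e^{\gamma t}\}$. Write $H$ for $H_G$ after this dilation. Let $\eta_i\in\Ee^n$ be the horizontal coordinate of $\q_i$, and let $X:=\{\xi_i\}_{i\in S}$ and $Y:=\{\eta_i\}_{i\in S}$.

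For distinct $i,l\in S$, (\ref{half}) gives $|\eta_i-\eta_l|\leq e^\gamma|\p_i-\p_l|$, and (\ref{separated}) gives $|\p_i-\p_l|>t/d$. The heights of $\p_i$ and $\p_l$ differ by at most $2\gamma t\leq|\p_i-\p_l|/(50d)$. Hence $|\eta_i-\eta_l|\leq(1+1/d)|\xi_i-\xi_l|$. Lemma~\ref{Euclid}, applied to $(1+1/d)X$, shows that $\vol_n(Y_\rho)\lesssim d^3\vol_n(X_\rho)$ for all $\rho>0$.

For $h_0<h<e^R$ put
$$\rho(h):=\sqrt{(h-h_0)(e^R-h)}\qquad\text{and}\qquad\varphi(h):=h^{-d}\vol_n(X_{\rho(h)}),$$
and let $\varphi:=0$ elsewhere. Since $B[\q_i,r]\subseteq B[(\eta_i,1),R]$, integration over horizontal sections gives, for $0<a\leq\infty$,
\begin{equation}\label{sections}
V_d(F_S\cap\{h<a\})\lesssim d^3\int_0^a\varphi,\qquad V_d(E_S)=\int_0^{\min\{H,4h_0\}}\varphi.
\end{equation}
Moreover, (\ref{Kneser}) implies that
\begin{equation}\label{decay}
\varphi(h)\leq\Big(\frac{h'}h\Big)^d\Big(\frac{h-h_0}{h'-h_0}\Big)^{n/2}\varphi(h')\qquad\text{for }h_0<h'\leq h.
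\end{equation}

{\it Case 1: $H=\infty$.} Let $2h_0\leq h'\leq4h_0\leq h$. The function $\sqrt{h-h_0}/h$ decreases on $[2h_0,\infty)$. So the factor in (\ref{decay}) is at most its value for $d=2$, which is at most $\sqrt2\,(4h_0/h)^{3/2}$. Integrating in $h$ and averaging in $h'$, we get $\int_{4h_0}^\infty\varphi\leq6\int_{2h_0}^{4h_0}\varphi$. Now (\ref{sections}) gives the claim.

{\it Case 2: $H<\infty$.} Then $h_0\leq H\leq4h_0$. Let $j:=j(G)$ and choose a point $(\xi,H)\in L_i\cap L_j$ with $i\in G$. From $H\leq4e^{-R_j}h_j$ we get $h_j\geq\Lambda/4$. For every $l\in G$ the vector $(\xi_l-\xi,1)$ has length at most $d^{3/2}+4\leq\gamma h_j/4$. By (\ref{half}) and the triangle inequality,
$$e^{\dist(\bar\p_l,\bar\p_j)}\leq\frac{|\xi_l-\xi_j|^2+1+h_j^2}{h_j}\leq e^{\gamma/2}\,\frac{|\xi-\xi_j|^2+h_j^2}{h_j}\leq e^{\gamma/2}\,2H\cosh R_j\leq e^\gamma He^{R_j}.$$
Consequently
\begin{equation}\label{parent}
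\dist(\p_l,\p_j)\leq r_j+\log H+4\gamma\qquad\text{for all }l\in G.
\end{equation}
Comparing this with (\ref{separated}), and using $t_j>0.9$, we obtain
\begin{equation}\label{thick}
H\geq e^{1/(2d)}h_0.
\end{equation}

We claim that $F_S\subseteq\{h<e^{7\gamma}H\}$. By the choice of the model, $\q_j=(\eta,b)$ and $\q_{l_0}=(\eta,b_0)$ with $b_0\leq b$. Let $\y=(\zeta,h)\in B[\q_l,r]$, where $l\in S$ and $h\geq e^{7\gamma}H$. By (\ref{parent}), $b\leq e^{\gamma+\dist(\q_l,\q_j)}\leq e^{5\gamma}He^{r_j}$. Since $l$ and $l_0$ belong to the same group, $e^{\dist(\q_l,\q_{l_0})}\leq2+|\p_l-\p_{l_0}|^2\leq3+nd^2\leq d^3$. Therefore
$$2\cosh\dist(\y,\q_j)=\frac{|\zeta-\eta|^2+h^2}{hb}+\frac bh\leq2\cosh\dist(\y,\q_{l_0})+\frac bh\leq2d^3e^r+e^{-2\gamma}e^{r_j}.$$
As $j$ is large for $G$, the right side is at most $(\gamma+e^{-2\gamma})e^{r_j}\leq2\cosh r_j$. Thus $\y\in B[\q_j,r_j]$, which proves the claim.

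By (\ref{thick}), the number $\lambda:=(e^{7\gamma}H-h_0)/(H-h_0)$ is at most $1+32\gamma d\leq1+1/d$. Substituting $h=h_0+\lambda(h'-h_0)$ and using (\ref{decay}), we find that
$$\int_0^{e^{7\gamma}H}\varphi\leq\lambda^{1+n/2}\int_0^H\varphi\leq e\int_0^H\varphi.$$
Together with (\ref{sections}), this proves Lemma~\ref{class}, and with it Theorem~\ref{union}.
\end{proof}

\section{Proof of Theorem~\ref{intersection}}

We first pass from Gaussian measure to volume in Slepian's inequality.

\begin{lemma}\label{Slepian}
Let $u_i,v_i\in\Ee^n$ be finitely many vectors with $|u_i|=|v_i|$ and $\langle u_i,u_j\rangle\leq\langle v_i,v_j\rangle$ for all $i,j$. For real numbers $b_i$ let $U:=\{z\ |\ \langle z,u_i\rangle\leq b_i\text{ for all }i\}$ and $V:=\{z\ |\ \langle z,v_i\rangle\leq b_i\text{ for all }i\}$. Then for every $R>0$
$$\vol_n(U\cap\B^n[0,R])\leq e\sqrt n\,\vol_n(V\cap\B^n[0,R]).$$
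\end{lemma}

\begin{proof}
Under these hypotheses Slepian's inequality \cite{Sl} states that $\int_Ue^{-\beta|z|^2}dz\leq\int_Ve^{-\beta|z|^2}dz$ for all $\beta>0$. We may therefore assume that $V$ has nonempty interior. Put $g(u):=\vol_n(V\cap\B^n[0,\sqrt u])$.

Suppose that $g(R^2)>0$. The concave nondecreasing function $\log g$ has a supporting line of some slope $\beta\geq0$ at $R^2$. If $\beta>0$, then $g(u)e^{-\beta u}$ is maximal at $R^2$, and Lemma~\ref{peak} gives
$$e^{-\beta R^2}\vol_n(U\cap\B^n[0,R])\leq\int_Ve^{-\beta|z|^2}dz\leq e\sqrt n\,g(R^2)e^{-\beta R^2}.$$
If the slope is $0$, then $\vol_n(V)=g(R^2)$, and letting $\beta\to0$ in Slepian's inequality gives $\vol_n(U)\leq\vol_n(V)$.

If $g(R^2)=0$, apply the case just proved to radii decreasing to $\inf\{R'\ |\ g(R'^2)>0\}\geq R$.
\end{proof}

We use the hyperboloid model. For $\x=(x,x_0)$ and $\y=(y,y_0)$ in $\Ee^d\times\Rr$ put $[\x,\y]:=x_0y_0-\langle x,y\rangle$. Then $\Hd$ is the graph of $w(x):=\sqrt{1+|x|^2}$, on which $\cosh\dist(\x,\y)=[\x,\y]$ and the volume element is $dx/w(x)$. We may assume that $V_d(P^{\rr})>0$. Put $a_i:=\cosh r_i$ and consider the compact convex set
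$$A:=\{\x\ |\ x_0\geq w(x)\text{ and }[\x,\p_i]\leq a_i\text{ for all }i\}.$$

\subsection{Choosing an origin and a section}

Let $T>1$ be the maximum of $\sqrt{[\x,\x]}$ on $A$. After an isometry it is attained at $T\oo$, where $\oo:=(0,1)$. The derivative of $[\x,\x]$ at $T\oo$ towards any point of $A$ is nonpositive. Hence
$$A\subseteq\{1\leq x_0\leq T\}.$$
By Valentine's theorem there is a point $\q_0$ with $\dist(\q_0,\q_i)\leq\dist(\oo,\p_i)$ for all $i$. Move $Q$ by an isometry so that $\q_0=\oo$, and add the label $0$ with $\p_0=\q_0=\oo$ and $a_0=T$. We still have a contraction, $A$ and $P^{\rr}$ are unchanged, and $Q^{\rr}$ can only shrink. From now on $i$ runs from $0$ to $N$, and we write $\p_i=(p_i,c_i)$ and $\q_i=(q_i,c_i')$.

Since all $c_i$ are positive, $A$ and $P^{\rr}$ have the same projection $\Pi$ onto $\Ee^d$, and it is convex. From $T\oo\in A$ we get $Tc_i\leq a_i$, and so $B[\oo,\log T]\subseteq P^{\rr}$. Thus every boundary point $z$ of $\Pi$ has $w(z)\geq\cosh\log T\geq T/2$.

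Let $x=\alpha z$ with $0<\alpha\leq1$. Then $w(x)\geq\alpha T/2$. By the convexity of $A$ and of $w$, the vertical segment of $A$ above $x$ has length $\ell(x)\geq(1-\alpha)(T-1)$. On this segment $D:=[\x,\x]-1\geq2w(x)(x_0-w(x))$. Polar integration over $\Pi$ gives
$$V_d(P^{\rr})=\int_\Pi\frac{dx}{w(x)}\leq\frac{2d\vol_d(\Pi)}{(d-1)T},\qquad
\int_AD\geq\int_\Pi w\ell^2\,dx\geq\frac{d\,T(T-1)^2\vol_d(\Pi)}{(d+1)(d+2)(d+3)}.$$
Put $M:=(d+1)(d+2)(d+3)/(d-1)$. By Fubini's theorem there is $s\in[1,T]$ for which the section $A_s:=\{x\ |\ (x,s)\in A\}$ satisfies
\begin{equation}\label{section}
\int_{A_s}D(x,s)\,dx\geq\frac{T^2(T-1)}{2M}\,V_d(P^{\rr}).
\end{equation}
We fix this $s$.

\subsection{Exchanging the time coordinates}

The contraction means that $[\q_i,\q_j]\leq[\p_i,\p_j]$, that is,
$$\langle p_i,p_j\rangle+c_i'c_j'\leq\langle q_i,q_j\rangle+c_ic_j,$$
with equality for $i=j$. Therefore Lemma~\ref{Slepian} applies to the vectors $u_i:=(-p_i,c_i')$ and $v_i:=(-q_i,c_i)$ of $\Ee^{d+1}$. For a parameter $\sigma\in[1,T]$ take
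$$b_i:=a_i-sc_i-\sigma c_i'\qquad\text{and}\qquad R^2:=s^2+\sigma^2-1.$$
After shifting the last coordinate by $\sigma$ (resp., $s$), the two bodies in that lemma become
\begin{align*}
K_P(\sigma)&:=\{(x,\tau)\ |\ |x|^2+(\tau-\sigma)^2\leq R^2,\ \ [(x,s),\p_i]+\tau c_i'\leq a_i\text{ for all }i\},\\
K_Q(\sigma)&:=\{(y,\tau)\ |\ |y|^2+(\tau-s)^2\leq R^2,\ \ [(y,\sigma),\q_i]+\tau c_i\leq a_i\text{ for all }i\}.
\end{align*}
Let $x\in A_s$ and $D=D(x,s)\leq T^2$. Then $(x,\tau)\in K_P(\sigma)$ for $\sigma-\sqrt{\sigma^2+D}\leq\tau\leq0$. This interval has length at least $D/((1+\sqrt2)T)\geq2D/(5T)$. By (\ref{section}) and Lemma~\ref{Slepian}, for every $\sigma\in[1,T]$,
\begin{equation}\label{compare}
\frac{T(T-1)}{5M}\,V_d(P^{\rr})\leq\vol_{d+1}(K_P(\sigma))\leq e\sqrt{d+1}\,\vol_{d+1}(K_Q(\sigma)).
\end{equation}

\subsection{Removing the extra coordinate}

We have $R\leq s+\sigma-1$, because $(s+\sigma-1)^2-R^2=2(s-1)(\sigma-1)\geq0$. Together with the constraint of the label $0$, this shows that
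$$1-\sigma\leq\tau\leq T-\sigma\qquad\text{on }K_Q(\sigma).$$
Hence the continuous function $\sigma\mapsto\int_{K_Q(\sigma)}\tau$ is nonnegative at $\sigma=1$ and nonpositive at $\sigma=T$. Choose $\sigma$ at which it vanishes.

Let $f(\tau)$ be the $d$-volume of the section of $K_Q(\sigma)$ at height $\tau$, and let $m:=\int f$, which is positive by (\ref{compare}). The density $f/m$ is log-concave, has mean $0$, and is supported in an interval of length $T-1$. Two applications of Jensen's inequality give a case of Spingarn's inequality \cite{Sp}:
\begin{equation}\label{Spingarn}
\log f(0)\geq\int\frac fm\log f\geq\log\frac m{T-1}.
\end{equation}

If $(y,0)\in K_Q(\sigma)$, then $w(y)\leq\sigma\leq T$ and $[(y,w(y)),\q_i]\leq[(y,\sigma),\q_i]\leq a_i$ for all $i$. Thus $(y,w(y))\in Q^{\rr}$, and so $f(0)\leq T\,V_d(Q^{\rr})$. By (\ref{Spingarn}), $m\leq T(T-1)V_d(Q^{\rr})$. Now (\ref{compare}) yields
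$$V_d(P^{\rr})\leq5eM\sqrt{d+1}\;V_d(Q^{\rr}).$$
The quotient $5eM\sqrt{d+1}/d^{5/2}$ decreases in $d$ and is less than $250$ for $d=2$. This proves Theorem~\ref{intersection}.

\section{Proof of Corollary~\ref{radii}}

In the half-space model the map $(\xi,h)\mapsto(\xi,e^{-\varepsilon}h)$ moves every point a distance $\varepsilon$ and multiplies volume by $e^{(d-1)\varepsilon}$. It sends $P_{\rr}$ into $P_{\rr+\varepsilon}$ and $Q^{\rr}$ into $Q^{\rr+\varepsilon}$. If $c'$ is large enough, then $e^{(d-1)\varepsilon_d}\geq d^{c'/2}$ exceeds the factors in (\ref{main-1}) and (\ref{main-2}) for all $d\geq2$, and both inequalities follow.

\end{document}
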